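\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.20in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\D{\mathbb{D}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\crad}{crad}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A Short Proof of the Multipoint Estimates for\\ Radial and Whole-plane SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mackey and Zhan bounded the probability that a radial SLE$_\kappa$ curve, $\kappa\in(0,8)$, visits $n$ given discs with centers in the closed unit disc. We give a short proof of their bound from It\^o's formula and Koebe's theorems. We attach an explicit supermartingale to each annulus, and show that the product of these over disjoint annuli is again a supermartingale. No one-point estimate is assumed, and neither crosscuts nor the order of visits need to be tracked. The whole-plane estimate and the moment bounds for the lower Minkowski content follow.
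\end{abstract}

\section{Introduction}
This paper gives a new and simpler proof of the upper bound, due to Mackey and Zhan \cite{MZ}, for the probability that radial SLE comes close to several prescribed points. Schramm \cite{Schramm} introduced SLE$_\kappa$ to describe scaling limits of planar lattice models. For $\kappa\in(0,8)$, the only range considered here, the curve has dimension $d=1+\kappa/8$ \cite{Beffara}. Its natural length is its $d$-dimensional Minkowski content \cite{LR}. We will use the lower content
$$\underline{\Cont}_d(E)=\liminf_{r\downarrow0}r^{d-2}\Area\{z\in\C:\dist(z,E)<r\},$$
whose $n$-th moment is controlled by the probability of visiting $n$ small discs.

For chordal SLE, the one-point local martingale goes back to Rohde and Schramm \cite{RS}. The two-point bound was proved by Beffara \cite{Beffara}, and again by Lawler and Werness \cite{LW}. Rezaei and Zhan obtained the $n$-point bound in \cite{RZ} and showed in \cite{RZ2} that it is sharp. A recent application of that bound appears in \cite{Z1}, and exponential moments of the content are treated in \cite{Z2}. For radial SLE, one-point estimates are found in \cite{AKL}. Mackey and Zhan combined them with the method of \cite{RZ} to prove the following theorem. For $x>0$ and $y\ge0$, let
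$$P_y(x)=x^{2-d}(x\vee y)^{\alpha-(2-d)},\qquad \alpha=8/\kappa-1.$$

\begin{theorem}\label{thm:radial}
Let $\kappa\in(0,8)$, and let $\gamma$ be a radial SLE$_\kappa$ curve in the unit disc $\D$ from $1$ to $0$. Given distinct $z_1,\dots,z_n\in\overline\D\setminus\{0,1\}$, put $y_k=1-|z_k|$ and $l_k=\dist(z_k,\{0,1,z_1,\dots,z_{k-1}\})$. For all $r_1,\dots,r_n>0$,
$$\P\Big[\bigcap_{k=1}^n\{\dist(\gamma,z_k)<r_k\}\Big]\le C_n\prod_{k=1}^n\frac{P_{y_k}(r_k\wedge l_k)}{P_{y_k}(l_k)},$$
where $C_n<\infty$ depends only on $\kappa$ and $n$.
\end{theorem}

The other two main results of \cite{MZ} are consequences of this one.

\begin{theorem}\label{thm:plane}
Let $\kappa\in(0,8)$, and let $\gamma^*$ be a whole-plane SLE$_\kappa$ curve from $\infty$ to $0$ or from $0$ to $\infty$. Given distinct $z_1,\dots,z_n\in\C\setminus\{0\}$, put $l_k=\dist(z_k,\{0,z_1,\dots,z_{k-1}\})$. For all $r_1,\dots,r_n>0$,
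$$\P\Big[\bigcap_{k=1}^n\{\dist(\gamma^*,z_k)<r_k\}\Big]\le C_n\prod_{k=1}^n\Big(\frac{r_k\wedge l_k}{l_k}\Big)^{2-d},$$
where $C_n<\infty$ depends only on $\kappa$ and $n$.
\end{theorem}

\begin{theorem}\label{thm:moments}
For $\gamma$ and $\gamma^*$ as above and any compact $K\subset\C$, all moments of $\underline{\Cont}_d(\gamma)$ and $\underline{\Cont}_d(\gamma^*\cap K)$ are finite.
\end{theorem}

The difficulty in Theorem \ref{thm:radial} is that the curve may travel back and forth between the points, coming closer each time. In \cite{RZ,MZ}, a case analysis of evolving crosscuts shows that each return is costly, and the costs are then summed over all orders in which the curve can meet a family of circles.

We avoid both steps by applying the maximal inequality to a single process. For each annulus we write down a positive supermartingale that must become large if the curve crosses the annulus. A product of supermartingales usually fails to be one, because of the cross variations. Our factors, however, have a definite negative drift. The triangle inequality for the hyperbolic metric shows that this drift outweighs the cross variations. The interior and boundary regimes are treated together, and the case $n=1$ is proved along with the rest. The only property of SLE that we quote for Theorem \ref{thm:radial} is the existence of the trace.

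The closest precedent for this method is the work of Schramm and Zhou \cite{SZ}. They treat two boundary points of chordal SLE by multiplying two one-point martingales by a hypergeometric correction, and they raise the hope of a similar proof of Beffara's theorem. Our factors are built from the radial one-point local martingale of \cite{AKL}. The principle that the curve is not well placed to approach two separated points at once underlies \cite{Beffara,LW}; Lemma \ref{lem:sep} is a deterministic form of it. The reduction to disjoint annuli is a shortened version of the one in \cite{RZ,MZ}, and Theorems \ref{thm:plane} and \ref{thm:moments} are deduced essentially as in \cite{MZ}.

Section 2 collects notation and standard facts. Section 3 constructs the supermartingales, and Section 4 relates them to the geometry of the curve. Section 5 multiplies them together, and Section 6 derives the three theorems.

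\section{Preliminaries}

\subsection{General notation}
Fix $\kappa\in(0,8)$. The letters $c$ and $C$ denote positive constants that depend only on $\kappa$ and may change from line to line. The same holds for the constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$. Discs $B(z,r)$ are open. We set
$$\theta=2-d=1-\kappa/8\in(0,1),\qquad p=8/\kappa>1,$$
so that $\alpha=p\theta$ and $\alpha-\theta=\alpha\theta>0$. For $0<r\le R$, the definition of $P_y$ gives
\begin{equation}\label{P}
\Big(\frac Rr\Big)^\theta\le\frac{P_y(R)}{P_y(r)}\le\Big(\frac Rr\Big)^\alpha,
\qquad\text{and}\qquad
\frac{P_y(R)}{P_y(r)}=\Big[\frac Rr\Big(\frac{y\wedge r}{y\wedge R}\Big)^\theta\Big]^\alpha\quad\text{if }y>0.
\end{equation}

All processes are driven by one standard Brownian motion $B_t$. For a positive It\^o process $Y$, define its relative drift $\mu[Y]$ and relative volatility $\nu[Y]$ by $dY=Y(\mu[Y]\,dt+\nu[Y]\,dB)$. It\^o's formula reads
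\begin{equation}\label{rules}
\mu[YY']=\mu[Y]+\mu[Y']+\nu[Y]\nu[Y'],\qquad \mu[Y^q]=q\mu[Y]+\tfrac12q(q-1)\nu[Y]^2 .
\end{equation}
For a sum of positive processes, $\mu$ and $\nu$ are the averages of those of the summands, weighted by the summands.

\subsection{Distortion and hyperbolic distance}
We use Koebe's $1/4$ theorem and growth theorem \cite[Chapter 1]{Pom}: if $f$ is univalent on $B(z,R)$, then
\begin{equation}\label{koebe}
f(B(z,R))\supset B\big(f(z),\tfrac14R|f'(z)|\big),\qquad |f(w)-f(z)|\le\frac{|f'(z)|\,|w-z|}{(1-|w-z|/R)^2}.
\end{equation}
Let $D\subset\D$ be simply connected. Its conformal radius $\crad_D(z)$ lies between $\dist(z,\partial D)$ and $4\dist(z,\partial D)$. Let $h_D$ be its hyperbolic distance, normalized by $e^{h_\D(0,\xi)}=(1+|\xi|)/(1-|\xi|)$. For $z,w\in D$,
\begin{equation}\label{hlower}
|w-z|\le\tfrac14\crad_D(z)\big(e^{2h_D(z,w)}-1\big),\qquad |w-z|\le(1-|z|)\,e^{h_D(z,w)}.
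\end{equation}
The first inequality is the growth theorem for a conformal map from $\D$ onto $D$ sending $0$ to $z$. For the second, write $w=(z+\xi)/(1+\bar z\xi)$, so that $|w-z|\le(1-|z|^2)|\xi|/(1-|\xi|)$, and use $h_\D\le h_D$. In the other direction, for $a,b\in\D$,
\begin{equation}\label{hupper}
e^{h_\D(a,b)}=\frac{(|1-\bar ab|+|a-b|)^2}{(1-|a|^2)(1-|b|^2)}\le\frac{4(|1-a|+|1-b|)^2}{(1-|a|^2)(1-|b|^2)}.
\end{equation}

\subsection{Radial SLE}
Let $\zeta_t=e^{i\sqrt\kappa B_t}$, and let $g_t:D_t\to\D$ be the conformal maps solving
\begin{equation}\label{loewner}
\partial_tg_t=g_t\frac{\zeta_t+g_t}{\zeta_t-g_t}=-g_t-2\zeta_t+\frac{2\zeta_t^2}{\zeta_t-g_t},\qquad g_0(z)=z.
\end{equation}
Almost surely, $\gamma(t)=\lim_{x\uparrow1}g_t^{-1}(x\zeta_t)$ exists for all $t$ and is continuous, and $D_t$ is the component of $\D\setminus\gamma[0,t]$ containing $0$ (\cite{RS}, \cite[Chapter 6]{Law}). In particular, $\gamma[t,\infty)\subset\overline{D_t}$.

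Fix $z\in\D\setminus\{0\}$, and let $\tau$ be its lifetime, so that $z\in D_t$ exactly when $t<\tau$. For $t<\tau$, suppressing the time variable, put
$$Z=\frac{g_t(z)}{\zeta_t},\qquad \rho=|1-Z|,\qquad S=\frac{1-|Z|^2}{\rho},\qquad \Upsilon=\crad_{D_t}(z)=\frac{1-|Z|^2}{|g_t'(z)|}.$$
If $\tau<\infty$, then $|Z|\to1$ as $t\uparrow\tau$. Write $H=(1+Z)/(1-Z)=u+iv$. Then
\begin{equation}\label{uv}
\rho\le 2,\qquad S\le2,\qquad u=S/\rho,\qquad 4\rho^{-2}=(1+u)^2+v^2 .
\end{equation}
By (\ref{loewner}), $d\log Z=H\,dt-i\sqrt\kappa\,dB$ and $\partial_t\log g_t'(z)=\frac12(H+1)^2-1$. It\^o's formula gives
$$d\log(1-Z)=\big[\tfrac12(H-H^2)+\tfrac\kappa8(H^2-1)\big]dt+\tfrac{i\sqrt\kappa}2(H-1)\,dB.$$
Taking real parts, we find
\begin{equation}\label{ito}
\begin{gathered}
d\log\rho=\big[(\tfrac12-\theta)(u^2-v^2)+\tfrac u2+\theta-1\big]dt-\tfrac{\sqrt\kappa}2v\,dB,\\
\partial_t\log|g_t'(z)|=\tfrac12(u^2-v^2)+u-\tfrac12,\\
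\partial_t\log(1-|Z|^2)=-2|Z|^2\rho^{-2},\qquad \partial_t\log\Upsilon=-u^2.
\end{gathered}
\end{equation}

\section{One-point supermartingales}
Fix $z\in\D\setminus\{0\}$ and $0<R<\min\{|z|,|z-1|\}$, and put $y=1-|z|$. Let $\sigma$ be the first time that $|\gamma(t)-z|=R$. The processes below are defined for $\sigma\le t<\tau$, on the event $\sigma<\tau$. Since $\dist(z,\partial D_t)=y\wedge\dist(z,\gamma[0,t])$, we have
\begin{equation}\label{ups}
y\wedge\dist(z,\gamma[0,t])\le\Upsilon_t\le\Upsilon_\sigma\le4(y\wedge R).
\end{equation}
The first bound in (\ref{hlower}) with $w=0$ now gives $e^{2h_\D(Z,0)}\ge2$, and so $|Z|\ge1/6$. Define
$$L=\frac{|g_t'(z)|}{\rho},\qquad U=\frac R\Upsilon\Big(\frac{\Upsilon}{\Upsilon_\sigma}\Big)^\theta,\qquad Q=US=RL\Big(\frac{\Upsilon}{\Upsilon_\sigma}\Big)^\theta .$$
Up to a factor of finite variation, $Q^\alpha$ is the local martingale of \cite[Section 4]{AKL}. We first correct $Q^\alpha$ and $Q^\theta$ by bounded factors, so as to make their drifts negative.

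\begin{lemma}[Basic supermartingales]\label{lem:MN}
There are It\^o processes $M\asymp Q^\alpha$ and $N\asymp Q^\theta$, and a constant $c_0>0$, such that
$$\mu[M]\le0,\qquad \mu[N]\le-2c_0\rho^{-2},\qquad |\nu[M]|+|\nu[N]|\lesssim\rho^{-1}.$$
\end{lemma}
\begin{proof}
By (\ref{ito}), $d\log Q=(\frac12-\theta+\frac u2-\theta v^2)\,dt+\frac{\sqrt\kappa}2v\,dB$. Using $\kappa/8=1-\theta$ and $\alpha(1-\theta)=\theta$, we get
\begin{align*}
\mu[Q^\alpha]&=\alpha(\tfrac12-\theta+\tfrac u2),\\
\mu[Q^\alpha\rho^\theta]&=-\alpha(\tfrac12-\theta+\theta^2)-\theta(\tfrac12+\theta^2)v^2+\tfrac{\alpha+\theta}2u+\theta(\tfrac12-\theta)u^2 .
\end{align*}
By (\ref{uv}), the first line is at most $\alpha/\rho\le2\alpha\rho^{\theta-2}$. The second is at most $-c(1+v^2)+C(u+u^2)$. By (\ref{uv}) and $u+u^2\le4S\rho^{-2}$, it is therefore at most $(-c+CS)\rho^{-2}$. For a small enough constant $\eta>0$, it follows that
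$$\mu[Q^\alpha(\eta+\rho^\theta)]\le(-c+CS)\rho^{\theta-2}.$$
Set
$$M=Q^\alpha(\eta+\rho^\theta)\exp\big(b(1-|Z|^2)^\theta\big).$$
By (\ref{ito}), the exponential factor adds $-2b\theta|Z|^2S^\theta\rho^{\theta-2}$ to $\mu$ and nothing to $\nu$. Since $|Z|\ge1/6$ and $S,\rho\le2$, a large constant $b$ gives $\mu[M]\le-c$. Moreover,
$$\nu[M]=\frac{\sqrt\kappa}2\Big(\alpha-\frac{\theta\rho^\theta}{\eta+\rho^\theta}\Big)v,$$
so $|\nu[M]|\asymp|v|\le2/\rho$, because $\alpha>\theta$.

Now set $N=M^{1/p}+MU^{\theta-\alpha}$. The summands are comparable to $Q^\theta$ and $Q^\theta S^{\alpha-\theta}$ respectively, and $\partial_t\log U=(1-\theta)u^2$. Hence $N\asymp Q^\theta$ and $|\nu[N]|\le|\nu[M]|$. By (\ref{rules}), the first summand has $\mu\le-c(1+v^2)$ and the second has $\mu\le-cu^2$. Thus
$$\mu[N]\le-c(1+v^2+S^{\alpha-\theta}u^2).$$
The expression in parentheses is at least $\rho^{-2}$. For $S\ge1$ this holds because $u=S/\rho$. For $S\le1$ it holds because $4\rho^{-2}\le2+2u^2+v^2\le2(1+v^2)+2\rho^{-2}$.
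\end{proof}

The process $N$ need not become large when the curve approaches $z$, so we add its time integral. Fix a parameter $A\ge1$, \emph{on which no constant will depend}, and define
$$V_t=A+c_0\int_\sigma^tN_s\rho_s^{-2}\,ds,\qquad X=N+V,\qquad J=N/X\in(0,1).$$
By Lemma \ref{lem:MN},
\begin{equation}\label{X}
\mu[X]\le-c_0J\rho^{-2},\qquad|\nu[X]|\lesssim J\rho^{-1},\qquad M\asymp J^pX^p .
\end{equation}
The integral of a geometric Brownian motion has the same tail exponent as its maximum \cite{Duf}, which suggests that replacing $N$ by $X$ costs nothing. The next lemma provides a supermartingale to this effect. From now on, $\eps=1/32$.

\begin{lemma}[Supermartingale for an annulus]\label{lem:F}
For each $\Lambda>0$ there is an It\^o process $F$ such that, whenever $X\le\Lambda$,
$$X^{p+1}/\Lambda\le F\lesssim X^p,\qquad \mu[F]\le-cX^{-\eps}J\rho^{-2},\qquad|\nu[F]|\lesssim X^\eps J\rho^{-1}.$$
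The constants do not depend on $\Lambda$.
\end{lemma}
\begin{proof}
For a constant $b$ to be chosen, let
$$F=G+bMW,\qquad G=X^{p-\eps}+X^{p+1}/\Lambda,\qquad W=V^{-\eps}+1-V/\Lambda .$$
Since $1\le V\le X\le\Lambda$, we have $0<W\le2$, and so $G\le F\lesssim X^p$. By (\ref{rules}) and (\ref{X}), $\mu[G]\le(-cJ+CJ^2)\rho^{-2}$. Also,
$$-M\,\partial_tW=c_0M(\eps V^{-1-\eps}+\Lambda^{-1})N\rho^{-2}\gtrsim GJ^{p+1}\rho^{-2}.$$
As $\mu[M]\le0$, the drift of $F$ is at most
$$GJ\rho^{-2}(-c+CJ-bcJ^p).$$
Take $b$ so large that $bcJ^p\ge C$ whenever $CJ\ge c/2$. The drift is then at most $-\frac c2GJ\rho^{-2}$. The coefficient of $dB$ in $dF$ has absolute value at most $C(GJ+M)\rho^{-1}\lesssim X^pJ\rho^{-1}$. Divide both bounds by $F$, and use $X^{p-\eps}\le G\le F\lesssim X^p$.
\end{proof}

\section{Distortion estimates}
We keep the notation of Section 3. Both estimates in this section hold path by path. The first says that $X$ grows by the right factor as the curve approaches $z$, however close $z$ is to $\partial\D$.

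\begin{lemma}[Crossing an annulus]\label{lem:cross}
There is a constant $c_1>0$ such that the following hold when $\sigma<\tau$.
\begin{itemize}
\item[a)] $X_\sigma\lesssim A$.
\item[b)] If $0<r<R$, and $t<\tau$ is the first time that $|\gamma(t)-z|=r$, then
$$\max_{\sigma\le s\le t}X_s^p\ge c_1P_y(R)/P_y(r).$$
\end{itemize}
\end{lemma}
\begin{proof}
For a) we argue as in \cite[Lemma 2.1]{SZ}. The set $B(z,R)\cap\D$ lies in $D_\sigma\setminus\{0\}$. It contains the reflection of $B(z,R)\setminus\overline\D$ in the unit circle, because $|1/\bar w-z|\le|w-z|$ for $|w|>1$. By Schwarz reflection, $g_\sigma$ extends to a univalent map on $B(z,R)$. This map omits $\zeta_\sigma$, since a preimage of $\zeta_\sigma$ would equal $\gamma(\sigma)\notin B(z,R)$. By (\ref{koebe}), $\rho_\sigma\ge R|g_\sigma'(z)|/4$. Thus $Q_\sigma\le4$, and $X_\sigma=N_\sigma+A\lesssim A$.

For b) we may assume $r\le R/4$, by (\ref{P}) and $X\ge1$. By the definition of $\gamma(t)$, there is $w\in D_t$ with $|w-z|<2r$ and $|g_t(w)-\zeta_t|<\rho_t/2$. Let $t'$ be the first $s\in[\sigma,t]$ at which $|g_s(w)-\zeta_s|\le\rho_s/2$. By (\ref{loewner}), the function
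$$\psi_s=\frac{g_s'(z)}{g_s(w)-g_s(z)}\qquad\text{satisfies}\qquad
\partial_s\psi_s=\frac{-2\zeta_s^2g_s'(z)}{(\zeta_s-g_s(z))^2(\zeta_s-g_s(w))}.$$
Hence $|\partial_s\psi_s|\le4L_s\rho_s^{-2}$ on $[\sigma,t')$, and $|\psi_{t'}|\le2L_{t'}$. The growth theorem on $B(z,R)$ gives $|\psi_\sigma|\ge1/(8r)$. Therefore
$$\frac1{8r}\le2L_{t'}+4\int_\sigma^{t'}L_s\rho_s^{-2}\,ds .$$
By (\ref{ups}), $Q\gtrsim RL\big(\frac{y\wedge r}{y\wedge R}\big)^\theta$ on $[\sigma,t]$. Let $X^*$ be the maximum of $X$ on this interval. Then $Q^\theta\lesssim X^*$ there, and $\int_\sigma^tQ_s^\theta\rho_s^{-2}\,ds\lesssim X^*$. So
$$\frac Rr\Big(\frac{y\wedge r}{y\wedge R}\Big)^\theta\lesssim Q_{t'}+\int_\sigma^{t'}Q_s^{1-\theta}Q_s^\theta\rho_s^{-2}\,ds\lesssim(X^*)^{1/\theta}.$$
Raise this to the power $\alpha=p\theta$ and use (\ref{P}).
\end{proof}

When several discs $B(z_j,R_j)$ are in play, a subscript $j$ marks the objects attached to the $j$-th one, and time is written as an argument.

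\begin{lemma}[Two disjoint discs]\label{lem:sep}
Suppose that $B(z_1,R_1)$ and $B(z_2,R_2)$ are disjoint and that $\sigma_j\le t<\tau_j$ for $j=1,2$. If $\rho_1\le\rho_2$ at time $t$, then at that time
$$J_1J_2\,\frac{\rho_1}{\rho_2}\lesssim(X_1X_2)^{-1/2}.$$
\end{lemma}
\begin{proof}
First consider one disc, and let $h$ be the hyperbolic distance in $D_t$ from $z$ to $D_t\setminus B(z,R)$. By (\ref{hlower}) and (\ref{ups}),
$$e^{2h}\ge R/\Upsilon\ge U,\qquad e^h\ge R/(y\wedge R)\ge U_\sigma .$$
Since $\partial_tU^\theta=\theta(1-\theta)U^\theta S^2\rho^{-2}\lesssim N\rho^{-2}$, we have $U^\theta\le U_\sigma^\theta+CX$. So either $U^\theta\le2U_\sigma^\theta\le2e^{\theta h}$, or $U^\theta\lesssim\min\{X,e^{2\theta h}\}$. In both cases $U^\theta\lesssim e^{\theta h}X^{1/2}$, whence
\begin{equation}\label{one}
JX^{1/2}\asymp(US)^\theta X^{-1/2}\lesssim(Se^h)^\theta .
\end{equation}
A path from $z_1$ to $z_2$ must leave the first disc before it enters the second. Hence $h_1+h_2\le h_{D_t}(z_1,z_2)=h_\D(Z_1,Z_2)$, and (\ref{hupper}) gives
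$$S_1e^{h_1}S_2e^{h_2}\le\frac{4(\rho_1+\rho_2)^2}{\rho_1\rho_2}\le16\frac{\rho_2}{\rho_1}.$$
Combine this with (\ref{one}) for both discs, and use $\theta<1$.
\end{proof}

\section{Disjoint annuli}

\begin{theorem}\label{thm:annuli}
For $1\le j\le m$, let $z_j\in\D$, $y_j=1-|z_j|$ and $0<r_j<R_j<\min\{|z_j|,|z_j-1|\}$. Call $B(z_j,r_j)$ and $B(z_j,R_j)$ the inner and outer discs of $j$. Suppose that for any two distinct indices, either the outer discs are disjoint, or the outer disc of one lies in the inner disc of the other. Then
$$\P\Big[\bigcap_{j=1}^m\{\dist(\gamma,z_j)<r_j\}\Big]\le(Cm^{8p})^m\prod_{j=1}^m\frac{P_{y_j}(r_j)}{P_{y_j}(R_j)}.$$
\end{theorem}

\noindent{\bf Remark.} This corresponds to \cite[Theorem 5]{MZ}, whose proof contains the crosscut analysis and the sum over orders. Here both are replaced by inequality (\ref{cross}).

\begin{proof}
Let $E$ be the event in the statement. Define $\Lambda_j$ by $\Lambda_j^p=c_1P_{y_j}(R_j)/P_{y_j}(r_j)$. Let $X_j$ and $F_j$ be the processes attached to $z_j,R_j,\Lambda_j$, with a common $A$ to be chosen. Put
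$$T_j=\inf\{t\in[\sigma_j,\tau_j):X_j(t)\ge\Lambda_j\},\qquad\inf\emptyset=\infty.$$
Call $j$ \emph{active} at time $t$ if $\sigma_j\le t<T_j\wedge\tau_j$. As long as $t\wedge T_j<\tau_j$ for every $j$, define
$$\Pi(t)=\prod_{j:\ \sigma_j<t\wedge T_j}\frac{F_j(t\wedge T_j)}{F_j(\sigma_j)}.$$
This is a positive continuous It\^o process with $\Pi(0)=1$. Write $\mu_j=\mu[F_j]$ and $\nu_j=\nu[F_j]$. By (\ref{rules}) and Lemma \ref{lem:F},
$$\mu[\Pi]=-\sum_j|\mu_j|+\sum_{i<j}\nu_i\nu_j,$$
where both sums run over active indices.

\textbf{The drift of $\Pi$:} By Lemma \ref{lem:cross} b), an index is no longer active once $\gamma$ has reached the closure of its inner disc. So two indices that are active at the same time have disjoint outer discs. Call them $1$ and $2$, with $\rho_1\le\rho_2$. By Lemma \ref{lem:F} and $J_2\le1$,
$$|\mu_1|+|\mu_2|\ge|\mu_1|^{3/4}|\mu_2|^{1/4}\gtrsim(X_1X_2)^{-\eps}(J_1J_2)^{3/4}\rho_1^{-3/2}\rho_2^{-1/2}.$$
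Using Lemma \ref{lem:F} again, then Lemma \ref{lem:sep} and $X_j\ge A$, we get
\begin{equation}\label{cross}
\frac{|\nu_1\nu_2|}{|\mu_1|+|\mu_2|}\lesssim(X_1X_2)^{2\eps}(J_1J_2)^{1/4}\Big(\frac{\rho_1}{\rho_2}\Big)^{1/2}\lesssim(X_1X_2)^{2\eps-1/8}\le A^{-1/8}.
\end{equation}
Take $A=Cm^8$, with $C$ so large that the left side is at most $1/m$. Each index belongs to fewer than $m$ pairs, so $\mu[\Pi]\le0$.

\textbf{The size of $\Pi$ on $E$:} Suppose that $E$ occurs, and let $t$ be the first time that $|\gamma(t)-z_j|=r_j$. The connected set $B(z_j,r_j)\cap\D$ misses $\gamma[0,t]$. It meets $D_t$, because $\gamma[t,\infty)\subset\overline{D_t}$ enters $B(z_j,r_j)$. So it lies in $D_t$, and $t<\tau_j$. By Lemma \ref{lem:cross} b), $T_j\le t$.

If $T_j>\sigma_j$, then by Lemma \ref{lem:F} the $j$-th factor of $\Pi$ is eventually at least $c(\Lambda_j/X_j(\sigma_j))^p$. If $T_j=\sigma_j$, this factor is $1$, and the same bound holds because $\Lambda_j\le X_j(\sigma_j)$. By Lemma \ref{lem:cross} a), on $E$ we have
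$$\Pi\big(\max_jT_j\big)\ge x:=\prod_{j=1}^mc\,(\Lambda_j/A)^p .$$

\textbf{Conclusion:} For $k\in\N$, stop $\Pi$ at the first time $t$ such that $t\le T_j$ and $|Z_j(t)|\ge1-1/k$ for some $j$. The stopped process is defined for all times. It is a positive local supermartingale started at $1$, so it reaches $[x,\infty)$ with probability at most $1/x$. On $E$, no stopping occurs once $k$ is large. Letting $k\to\infty$ gives $\P[E]\le1/x$, which is the desired bound.
\end{proof}

\section{Main theorems}

\begin{proof}[Proof of Theorem \ref{thm:radial}]
We may assume that all $z_k$ lie in $\D$. Indeed, the general case follows by applying the bound to the points $sz_k$ and letting $s\uparrow1$, using Fatou's lemma and the continuity of the right side.

For each $j$, consider the set
$$I_j=(r_j,\tfrac12l_j)\setminus\bigcup_{k>j}\big[\tfrac12|z_k-z_j|,\tfrac32|z_k-z_j|\big],$$
which is empty if $r_j\ge l_j/2$. It has at most $n$ components. Each component $(r,R)$ gives an inner disc $B(z_j,r)$ and an outer disc $B(z_j,R)$.

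These at most $n^2$ pairs of discs satisfy the hypothesis of Theorem \ref{thm:annuli}. Pairs with the same center are nested. If $k>j$, then $l_k\le|z_k-z_j|$, so every outer disc about $z_k$ lies in
$$\{w:\tfrac12|z_k-z_j|<|w-z_j|<\tfrac32|z_k-z_j|\}.$$
For each component $(r,R)$ of $I_j$, this set is either disjoint from $B(z_j,R)$ or contained in $B(z_j,r)$.

If $\dist(\gamma,z_j)<r_j$ for every $j$, then $\gamma$ enters every inner disc. By Theorem \ref{thm:annuli}, the probability of this is at most
$$C_n\prod_{j=1}^n\exp\Big(-\int_{I_j}d\log P_{y_j}\Big).$$
Finally, $(r_j\wedge l_j,l_j)\setminus I_j$ is covered by at most $n$ intervals of the form $[a,3a]$. By (\ref{P}), the $j$-th factor is therefore at most $3^{\alpha n}P_{y_j}(r_j\wedge l_j)/P_{y_j}(l_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
First let $\gamma^*$ run from $\infty$ to $0$, and stop it when it first reaches $\{|w|=b\}$. Let $\phi$ map the complementary component containing $0$ conformally onto $\D$, fixing $0$ and sending the tip to $1$. By the Markov property of whole-plane SLE \cite[Chapter 6]{Law}, given the stopped curve, the image of the rest under $\phi$ is a radial SLE$_\kappa$ from $1$ to $0$.

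Put $a=|\phi'(0)|$, and fix a disc about $0$ containing every $B(z_k,r_k)$. The map $\phi$ is univalent on $B(0,b)$. For large deterministic $b$, the Schwarz lemma and Koebe distortion show that on the fixed disc
$$|\phi|\le\tfrac12,\qquad\tfrac12a|w-w'|\le|\phi(w)-\phi(w')|\le2a|w-w'|.$$
Apply Theorem \ref{thm:radial} to the points $\phi(z_k)$ and radii $2ar_k$. The new $l_k$ is at least $al_k/2$, so (\ref{P}) gives the result.

If $\gamma^*$ runs from $0$ to $\infty$, then $1/\gamma^*$ is a whole-plane SLE$_\kappa$ from $\infty$ to $0$. The inequality $\dist(\gamma^*,z_k)<r_k$ implies $\dist(1/\gamma^*,1/z_k)<2r_k/|z_k|^2$. For $r_k\le|z_k|/2$ this is immediate, and otherwise it holds because $1/\gamma^*$ accumulates at $0$. Also, $|1/z_k|$ and $|1/z_k-1/z_j|$, $j<k$, are at least $l_k/(2|z_k|^2)$. So the first case applies to the points $1/z_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
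The part of the $r$-neighborhood of $\gamma$ outside $\D$ has area $O(r)$. Since $d>1$, it does not contribute to $\underline{\Cont}_d(\gamma)$. By Fatou's lemma, Fubini's theorem, Theorem \ref{thm:radial} and (\ref{P}),
$$\E[\underline{\Cont}_d(\gamma)^n]\le\liminf_{r\downarrow0}\int_{\D^n}r^{-n\theta}\,\P\Big[\bigcap_{k=1}^n\{\dist(\gamma,z_k)<r\}\Big]\le C_n\int_{\D^n}\prod_{k=1}^nl_k^{-\theta},$$
where the integrals are with respect to area in each variable. Now $l_k^{-\theta}$ is at most a sum of $k+1$ terms $|z_k-w|^{-\theta}$, and the integral of each such term in $z_k$ is bounded uniformly in $w$. Integrating in the order $z_n,\dots,z_1$ shows that the right side is finite. For $\gamma^*\cap K$, use Theorem \ref{thm:plane} and replace $\D$ by the $1$-neighborhood of $K$.
\end{proof}

\end{document}
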